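\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\title[Uniqueness sets on transverse curves]{Uniqueness sets for holomorphic functions on smooth transverse curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
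We determine the compact sets $E\subset\R$ with the following property: if $\gamma$ is any smooth curve in the boundary of a domain in $\C^n$, transverse to the complex tangent directions, then no nonzero holomorphic function vanishes to infinite order on $\gamma(E)$. They are the sets that support nonzero distributions whose Fourier transforms have any prescribed polynomial decay on a half-line. For every other set we construct a counterexample in the unit ball of $\C^2$, smooth up to the boundary. In particular, positive length does not imply uniqueness. We also find the sharp entropy condition under which it does.
\end{abstract}
\maketitle

\section*{Introduction}

A nonzero holomorphic function can vanish to infinite order at boundary points, and one may ask how large the set of such points can be. Write $A^\infty(\Omega)$ for the holomorphic functions on $\Omega$ that are smooth up to the boundary. In the disc the answer is classical \cite{Ca}, \cite{TW}. A nonzero function in $A^\infty$ can vanish to infinite order on a closed subset of the circle if and only if the set has length zero and the lengths $\ell_j$ of its complementary arcs satisfy
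\begin{equation}\label{eq:BC}
\sum_j \ell_j\log\frac1{\ell_j}<\infty .
\end{equation}

In several variables the role of the circle is played by transverse curves. Let $\Omega\subset\C^n$, $n\ge2$, be a domain with $C^1$ boundary. A $C^\infty$ map $\gamma$ from an open interval into $\partial\Omega$ is a \emph{transverse curve} if $i\gamma'$ is nowhere tangent to $\partial\Omega$. A holomorphic function $f$ on $\Omega$ is \emph{flat} on a compact set $K\subset\partial\Omega$ if, for every $k$, we have $|f(p)|\le C_k\dist(p,K)^k$ for $p$ near $K$.

A real analytic transverse curve bounds a piece of complex curve in $\Omega$. Restricting $f$ and its derivatives to that piece shows that the conditions from the disc remain necessary. Rosay \cite{Ro} and Baouendi and Treves \cite{BT} proved uniqueness theorems for CR functions that are flat along transverse submanifolds, under analyticity assumptions of this kind. A smooth curve need not bound any complex curve, and then this reduction is not available. Merker and Porten \cite{MP} raise the resulting uniqueness problem and single out transverse arcs in the sphere of $\C^2$ as the first case. Daghighi \cite{Da} treats smooth arcs under additional hypotheses on the function. In the opposite direction, Chollet \cite{Ch} and Chaumat and Chollet \cite{CC} construct functions in $A^\infty$ on strictly pseudoconvex domains that vanish on sets satisfying analogues of \eqref{eq:BC}.

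We solve the uniqueness problem for the class of smooth transverse curves and an arbitrary compact set $E$ of parameters. The parameter is normalised so that $E\subset(0,1)$. Let $\B$ be the unit ball of $\C^2$. For a complex valued $\varphi\in C_c^\infty((0,1))$ with small $C^1$ norm,
\[
\gamma_\varphi(x)=\bigl(\varphi(x),\sqrt{1-|\varphi(x)|^2}\,e^{ix}\bigr)
\]
is a transverse curve in $\partial\B$. On $[0,2\pi]$ it is a simple closed curve.

\begin{theorem}\label{thm:main}
For a nonempty compact set $E\subset(0,1)$ the following are equivalent.
\begin{itemize}
\item[(a)] For every $n\ge2$, every domain $\Omega\subset\C^n$ with $C^1$ boundary and every transverse curve $\gamma\colon(0,1)\to\partial\Omega$, the only holomorphic function on $\Omega$ that is flat on $\gamma(E)$ is zero.
\item[(b)] The same holds for $\Omega=\B$ and functions in $A^\infty(\B)$.
\item[(c)] For every $A>0$ there is a nonzero distribution $S$, supported in $E$, with $\widehat S(\xi)=O(|\xi|^{-A})$ as $\xi\to-\infty$.
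\item[(d)] $E$ is thick in the sense of Definition \ref{def:thick}.
\end{itemize}
If these conditions fail, there are functions $\varphi$, arbitrarily small in $C^\infty$, for which some nonzero $f\in A^\infty(\B)$ is flat on $\gamma_\varphi(E)$.
\end{theorem}

We call the sets in (a) \emph{universal uniqueness sets}. Thickness is defined by an explicit recursion over dyadic intervals. Intervals are thick, but for Cantor sets the answer is very different from the real analytic one. A nonzero function in $A^\infty(\B)$ can be flat on a subset of positive length of a smooth transverse curve. To exclude this one needs an entropy condition, and the right one is much weaker than \eqref{eq:BC}.

\begin{theorem}\label{thm:entropy}
Let $w\colon(0,1]\to[1,\infty)$ be nonincreasing. Consider the compact sets $E\subset(0,1)$ of positive length whose bounded complementary intervals have lengths $\ell_j$ with $\sum_j\ell_jw(\ell_j)<\infty$. All of them are universal uniqueness sets if and only if
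\[
\liminf_{r\to0}\frac{\log w(r)}{\log\log(1/r)}>0 .
\]
\end{theorem}

There are also universal uniqueness sets of length zero, while no countable set is one. For sets that fail (a) the answer can depend on the individual curve, and we do not classify the pairs $(\gamma,E)$.

The counterexamples are infinite products, and the curve is built together with the function. Suppose that over $E$ the current curve lies in a complex curve $\{Z=0\}$, along which the current function vanishes to order $\nu$. We multiply the function by the $(\nu+1)$st powers of building blocks
\[
g_k=\pi_ke^{-\beta_k}-\ell_k^2Z,
\]
one for each interval in a cover of $E$, and by a compensating factor without zeros. Here $\ell_k$ is the length of the interval, $\beta_k$ is a Cauchy integral over it, and $\pi_k$ vanishes at its ends. We then move the curve onto the sets $\{g_k=0\}$. When $E$ is not thick, both changes can be made small in norms of high order.

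Condition (c) has a history in one variable. Khrushchev \cite{Kh} characterised the sets that support a nonzero \emph{measure} with rapid one-sided Fourier decay: they contain a closed subset of positive length satisfying \eqref{eq:BC}. Kozma and Olevski\u\i\ \cite{KO} constructed distributions with such decay on sets of length zero. Our proof that (d) implies (c) follows their idea of exponentiating a harmonic function of logarithmic growth with additional singularities at the endpoints of the gaps. The bounds that we impose on dyadic averages are of the type introduced by Korenblum \cite{Ko}. The proof that (c) implies (a) uses H\"ormander's estimate \cite{Ho} with a singular weight, a technique that goes back to Bombieri \cite{Bo}.

Section \ref{sec:sets} defines thick and thin sets. Section \ref{sec:flat} constructs the flat functions for thin sets, and Section \ref{sec:unique} proves uniqueness for thick sets. Section \ref{sec:app} contains the proof of Theorem \ref{thm:entropy}, examples of length zero and an application to CR functions.

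\section{Definition and properties of thick and thin sets}\label{sec:sets}

A dyadic interval of \emph{generation} $t=t(I)\ge1$ is a closed interval $I=[j2^{-t},(j+1)2^{-t}]$. Its two halves $I^\pm$ are its children. Fix a compact set $E\subset(0,1)$ and a number $M\ge1$. For $t=t(I)\le N$ define, by downward induction on $t$,
\[
m_N(I)=\begin{cases}
-t&\text{if }I\cap E=\emptyset,\\
Mt&\text{if }I\cap E\ne\emptyset,\ t=N,\\
\min\bigl\{Mt,\max\{-t,\frac{m_N(I^-)+m_N(I^+)}2\}\bigr\}&\text{otherwise.}
\end{cases}
\]
Then $-t\le m_{N+1}(I)\le m_N(I)\le Mt$. The limit $m(I)=\lim_Nm_N(I)$ is nondecreasing in $M$, and for every $I$ it satisfies
\begin{equation}\label{eq:rec}
m(I)=\min\Bigl\{Mt,\max\Bigl\{-t,\frac{m(I^-)+m(I^+)}2\Bigr\}\Bigr\}
\le 1+\frac{m(I^-)+m(I^+)}2 .
\end{equation}

\begin{definition}\label{def:thick}
The set $E$ is \emph{thick} if $m(I)\ge0$ for some $M\ge1$ and some dyadic interval $I$. Otherwise it is \emph{thin}.
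\end{definition}

If $m(I)\ge0$, then by \eqref{eq:rec} the same holds for one of the children of $I$, and hence for some interval of each later generation. If $I\subset E$, then $m(I)=Mt(I)$. In particular thin sets are nowhere dense.

Each alternative produces a dyadic martingale. For a function $\sigma$ on $\R$, let $\sigma_t$ be obtained by averaging $\sigma$ over each dyadic interval of generation $t$.

\begin{lemma}\label{lem:thin}
Let $E$ be thin, $M\ge1$, and let $J\subset[0,1]$ be a compact interval with endpoints outside $E$. For every large $N_0$, the intervals of generation $N_0$ that meet $E\cap J$ lie in the interior of $J$. They can be partitioned into finitely many dyadic intervals, forming two families $\mathcal C$ and $\mathcal G$, and there is a function $\sigma$, constant on each of these and zero elsewhere, such that:
\begin{itemize}
\item[(i)] each $I\in\mathcal G$ misses $E$ while its parent meets $E$, and $E\cap J$ lies in the interior of $\bigcup\mathcal C$;
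\item[(ii)] $\sigma=Mt(I)$ on each $I\in\mathcal C$;
\item[(iii)] $\sigma_t=0$ for $t\le N_0$, and $-t\le\sigma_t\le Mt$ for all $t\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
The first assertion is clear. Choose $N$ such that $m_N<0$ on the initial intervals, and give each of them the value $s=0$. We subdivide, keeping the inequalities $m_N(I)\le s(I)\le Mt(I)$.

If $I$ misses $E$, put it in $\mathcal G$. If $m_N(I)=Mt(I)$, put it in $\mathcal C$. In the remaining case $t=t(I)<N$ and
\[
\tfrac12\bigl(m_N(I^-)+m_N(I^+)\bigr)\le m_N(I)\le s(I)\le M(t+1).
\]
We can therefore choose $s(I^\pm)\in[m_N(I^\pm),M(t+1)]$ with average $s(I)$. The process ends by generation $N$. Set $\sigma=s(I)$ on the final intervals. Properties (ii) and (iii) follow from the inequalities that were kept. A point of $E\cap J$ is interior to the union of the initial intervals and has positive distance from $\bigcup\mathcal G$, which gives (i).
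\end{proof}

\begin{lemma}\label{lem:thick}
Let $E$ be thick. There is $M\ge1$ such that for every large $t_0$ we can find a dyadic interval $I_0$ of generation $t_0$, a possibly empty family of proper dyadic subintervals $I_j$, $j\ge1$, with disjoint interiors, and a function $\Sigma\colon\R\to\R$, such that:
\begin{itemize}
\item[(i)] every dyadic subinterval of $I_0$ that misses $E$ lies in some $I_j$, $j\ge 1$;
\item[(ii)] $\Sigma=0$ outside $I_0$, and $\Sigma'=-t(I_j)$ in the interior of $I_j$ for $j\ge1$;
\item[(iii)] $|\Sigma(x)-\Sigma(x')|\le CM|x-x'|\log(2+|x-x'|^{-1})$, with $C$ absolute.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $M$ and $I_0$ with $m(I_0)\ge0$, and put $s(I_0)=0$. This time we keep $-t(I)\le s(I)\le m(I)$. If $m(I)=-t(I)$, we stop, and $I$ becomes one of the $I_j$. Otherwise
\[
-(t(I)+1)\le s(I)\le m(I)\le\tfrac12\bigl(m(I^-)+m(I^+)\bigr),
\]
and we choose $s(I^\pm)\in[-t(I)-1,m(I^\pm)]$ with average $s(I)$. This gives (i).

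Keep $s$ constant below the stopped intervals. We obtain a dyadic martingale $(s_t)$ with $|s_t|\le Mt$, which is zero outside $I_0$ and for $t\le t_0$. Let $\Sigma_t(x)=\int_{-\infty}^xs_t$. The functions $\Sigma_t$ and $\Sigma_{t+1}$ agree at the multiples of $2^{-t}$. Hence $\Sigma_t$ converges to a function $\Sigma$ that satisfies (ii), and $|\Sigma-\Sigma_t|\le CMt2^{-t}$. Since $\Sigma_t$ has Lipschitz constant at most $Mt$, we get (iii) by taking $2^{-t}$ comparable to $\min\{|x-x'|,1/2\}$.
\end{proof}

\section{Construction of the flat functions}\label{sec:flat}

In this section $E$ is thin. We prove the last assertion of Theorem \ref{thm:main} for such sets, and with it the implication (b)$\Rightarrow$(d).

\subsection{The induction}
Write $\ip pq=p_1\bar q_1+p_2\bar q_2$ and $\Pi(z,x)=(z,\sqrt{1-|z|^2}e^{ix})$, so that $\gamma=\gamma_\varphi$ is given by $\gamma(x)=\Pi(\varphi(x),x)$. We always keep $\|\varphi\|_{C^1}$ below a small absolute constant. Then, for $x,x'\in[0,1]$,
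\begin{equation}\label{eq:curve}
|\gamma'|\le2,\qquad \ip{\gamma}{\gamma'}=-i\alpha\ \text{ with }\tfrac12\le\alpha\le2,\qquad
|1-\ip{\gamma(x')}{\gamma(x)}|\ge\tfrac12|x-x'|.
\end{equation}
In particular $\gamma$ is transverse.

\begin{definition}
Let $f$ be holomorphic near $\overline\B$ and let $\nu\ge2$. The pair $(f,\varphi)$ has \emph{order} $\nu$ if there are finitely many disjoint compact intervals $J\subset[0,1]$ whose interiors cover $E$, and for each $J$ a function $Z$ holomorphic near $\overline\B$, such that:
\begin{itemize}
\item $Z^\nu$ divides $f$ near $\overline\B$;
\item for $x\in J$, the map $z\mapsto Z(\Pi(z,x))$ vanishes at $z=\varphi(x)$ and its real differential there is invertible.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:step}
Let $(f,\varphi)$ have order $\nu$, let $L\ge1$ be an integer and $\eps>0$. There is a pair $(\tilde f,\tilde\varphi)$ of order $\nu+1$ with
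\[
\|\tilde f-f\|_{C^{\lfloor\nu/4\rfloor}(\overline\B)}<\eps,\qquad\|\tilde\varphi-\varphi\|_{C^L}<\eps .
\]
\end{proposition}

We treat the intervals $J$ one after another, discarding those that miss $E$. Each time $f$ is multiplied by a holomorphic function and $\varphi$ is changed only inside $J$, so the conditions on the other intervals are preserved. It is therefore enough to raise the order on one interval. We fix this $J$ and its function $Z$.

\subsection{The building blocks}
For $x\in J$ and $p\in\C^2$ put
\[
\zeta_x(p)=1-\ip p{\gamma(x)},\qquad d(p)=\dist(p,\gamma(J)).
\]
On $\overline\B$ we have $\re\zeta_x(p)\ge\frac12|p-\gamma(x)|^2$. Choose $R\in(1,2)$ such that $Z$ and $f/Z^\nu$ are holomorphic near $\{|p|\le R\}$, and let
\[
U=\bigl\{p: |p|<R,\ \re\zeta_x(p)>\tfrac18|p-\gamma(x)|^2\text{ for all }x\in J\bigr\}.
\]
There is $c>0$ such that for every $p\in\overline\B\setminus\gamma(J)$ the ball of radius $c\,d(p)^2$ about $p$ lies in $U$, and $d\le2d(p)$ on this ball.

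\begin{lemma}\label{lem:kernel}
There is $C_0$ such that
\[
\int_J\re\frac{1}{\lambda+\zeta_x(p)}\,dx\le C_0\qquad\text{for all }p\in U\text{ and }\lambda\ge0.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:curve}, $\partial_x\zeta_x=i\alpha-\ip{p-\gamma}{\gamma'}$. On $U$ we have $|p-\gamma(x)|^2\le8|\zeta_x|$ and $|\lambda+\zeta_x|\ge|\zeta_x|$. Hence
\[
\re\frac1{\lambda+\zeta_x}=\frac1{\alpha(x)}\,\partial_x\arg(\lambda+\zeta_x)+O(|\zeta_x|^{-1/2}).
\]
The argument lies in $(-\pi/2,\pi/2)$, so an integration by parts bounds the integral of the first term. For the second, let $x_0$ minimise $|\zeta_x(p)|$ on $J$. The identity
\[
1-\ip{\gamma(x_0)}{\gamma(x)}=\zeta_x-\zeta_{x_0}+\ip{p-\gamma(x_0)}{\gamma(x)-\gamma(x_0)}
\]
and \eqref{eq:curve} give $|x-x_0|\le36|\zeta_x|$. Thus $\int_J|\zeta_x|^{-1/2}dx$ is bounded.
\end{proof}

Put $\delta=1/(40C_0)$ and choose $M\ge1$ with
\begin{equation}\label{eq:M}
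c_1\delta M\ge3L+9,
\end{equation}
where $c_1>0$ is the absolute constant in \eqref{eq:gain} below. Apply Lemma \ref{lem:thin} with a large $N_0$. In the rest of the proof of Proposition \ref{prop:step}, constants may depend on everything chosen so far except $N_0$.

Write $\mathcal C=\{I_k\}_{k\ge1}$, $t_k=t(I_k)$ and $\ell_k=2^{-t_k}$. By Lemma \ref{lem:thin}(i), an endpoint of $I_k$ that lies in $E$ is shared by two intervals of $\mathcal C$. Since $E$ is nowhere dense, we can move each such point slightly off $E$. We obtain intervals $I_k'=[x_k^-,x_k^+]$ in the interior of $J$. Their interiors are disjoint and cover $E\cap J$, their endpoints are not in $E$, and these endpoints are within $\ell_k/4$ of those of $I_k$.

Let $\lambda$ be the smallest length of an interval in $\mathcal C\cup\mathcal G$. Define
\begin{align*}
\beta_0&=\delta\int_{\bigcup\mathcal G}\frac{\sigma(x)\,dx}{\lambda+\zeta_x},&
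\beta_k&=\delta Mt_k\int_{I_k}\frac{dx}{\ell_k+\zeta_x},\\
\pi_k&=\prod_{x\in\{x_k^-,x_k^+\}}\Bigl(\frac{\zeta_x}{\ell_k^2+\zeta_x}\Bigr)^{L+1},&
g_k&=\pi_ke^{-\beta_k}-\ell_k^2Z,
\end{align*}
and
\[
g=e^{-\beta_0}\prod_{k\ge1}g_k,\qquad\tilde f=fg^{\nu+1}.
\]
The product is finite. All these functions are holomorphic on $U$ and near $\overline\B$.

\subsection{The size of the product}

\begin{lemma}\label{lem:size}
We have $|g|\le Cd^{-1/4}$ on $U$. For each $d_0>0$ we have $g\to1$ uniformly on $U\cap\{d\ge d_0\}$ as $N_0\to\infty$.
\end{lemma}

\begin{proof}
Let $T\ge1$ be an integer, and let $X$ be $J$ minus the intervals $I_k$ with $t_k\le T$. We claim that on $U$
\begin{equation}\label{eq:cancel}
\Bigl|\beta_0+\sum_{t_k>T}\beta_k-\delta\int_X\frac{\sigma_T(x)\,dx}{\lambda+\zeta_x}\Bigr|\le CT2^{-T}d^{-4}.
\end{equation}
Since $|\zeta_x|\ge d^2/8$, replacing $\ell_k$ by $\lambda$ in the denominator changes $\beta_k$ by at most $Ct_k\ell_k^2d^{-4}$. The sum of these errors over $t_k>T$ is at most $CT2^{-T}d^{-4}$, because $\sum\ell_k\le1$. On $J\setminus X$ we have $\sigma=\sigma_T$. After the replacement, the expression to be estimated is therefore
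\[
\delta\int_J\frac{\sigma-\sigma_T}{\lambda+\zeta_x}\,dx=\delta\sum_{t\ge T}\int_J\frac{\sigma_{t+1}-\sigma_t}{\lambda+\zeta_x}\,dx .
\]
The function $\sigma_{t+1}-\sigma_t$ is bounded by $Ct$. It is supported on intervals of generation $t$ inside $J$ and has mean zero on each of them. The kernel has Lipschitz constant at most $Cd^{-4}$ in $x\in J$. So the term with index $t$ is $O(t2^{-t}d^{-4})$, and \eqref{eq:cancel} follows.

For $k\ge1$ we also have on $U$
\begin{equation}\label{eq:easy}
\re\beta_k>0,\quad|\beta_k|\le Ct_k2^{-t_k}d^{-2},\quad|\pi_k|\le1,\quad|1-\pi_k|\le C\ell_k^2d^{-2}.
\end{equation}
Given $p\in U$, take $T=\lceil6\log_2(4/d(p))\rceil$. Then the right side of \eqref{eq:cancel} is bounded, and so is $\beta_k$ for $t_k>T$. Consequently
\[
|g_k|\le1+C\ell_k^2\quad(t_k\le T),\qquad|g_k|\le|e^{-\beta_k}|(1+C\ell_k^2)\quad(t_k>T).
\]
The kernel has positive real part and $\sigma_T\ge-T$. By Lemma \ref{lem:kernel},
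\[
\log|g|\le C-\delta\int_X\sigma_T\,\re\frac{1}{\lambda+\zeta_x}\,dx\le C+\delta C_0T .
\]
Since $6/(40\log2)<1/4$, this is the first assertion.

For the second take $T=N_0-1$. Then $\sigma_T=0$ and all $t_k>T$, so $\sum_{k\ge0}\beta_k\to0$ by \eqref{eq:cancel}. We have
\[
g=\exp\Bigl(-\sum_{k\ge0}\beta_k\Bigr)\prod_{k\ge1}\bigl(\pi_k-\ell_k^2Ze^{\beta_k}\bigr).
\]
By \eqref{eq:easy} the factors are $1+O(\ell_k^2)$ on $\{d\ge d_0\}$, and $\sum\ell_k^2\le2^{-N_0}$.
\end{proof}

The two assertions of the lemma imply $\sup_Ud^{(\nu+2)/4}|g^{\nu+1}-1|\to0$. Moreover $|f|\le Cd^\nu$ on $U$, since $Z$ vanishes on $\gamma(J)$. As $\nu-(\nu+2)/4\ge\nu/2$, we obtain
\[
\sup_U d^{-\nu/2}|\tilde f-f|\to0 .
\]
Cauchy's estimates on the balls of radius $c\,d(p)^2$ now give
\begin{equation}\label{eq:fclose}
\|\tilde f-f\|_{C^{\lfloor\nu/4\rfloor}(\overline\B)}\to0\qquad(N_0\to\infty).
\end{equation}

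\subsection{Moving the curve}
Let $p\in\C^2$ be within $\ell_k^3$ of $\gamma(I_k')$, and let $x\in I_k\cup I_k'$. Then $\re\zeta_x(p)\ge-\ell_k^3$ and $|\zeta_x(p)|\le4\ell_k$. So $\beta_k$ and $\pi_k$ are holomorphic on this neighbourhood of $\gamma(I_k')$, and there
\begin{equation}\label{eq:gain}
\re\beta_k\ge c_1\delta Mt_k,\qquad|\pi_k|\le9^{L+1},
\end{equation}
with $c_1>0$ absolute. Put $\omega_k=\ell_k^{-2}\pi_ke^{-\beta_k}$, so that $g_k=\ell_k^2(\omega_k-Z)$. By \eqref{eq:M} we have $|\omega_k|\le C\ell_k^{3L+7}$ on the same neighbourhood. Hence $\omega_k$ and its derivatives up to order $L+1$ are $O(\ell_k^4)$ within distance $\ell_k^3/2$ of $\gamma(I_k')$.

The implicit function theorem gives a smooth function $\Psi(\omega,x)$, defined for small $\omega\in\C$ and $x\in J$, with
\[
\Psi(0,x)=0,\qquad Z\bigl(\Pi(\varphi(x)+\Psi(\omega,x),x)\bigr)=\omega .
\]
It does not depend on $N_0$. For $x\in I_k'$ and $|\xi|\le\ell_k^3/4$ consider the equation
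\begin{equation}\label{eq:fixed}
\xi=\Psi\bigl(\omega_k(\Pi(\varphi(x)+\xi,x)),x\bigr).
\end{equation}
Its right side has $C^{L+1}$ norm $O(\ell_k^4)$ as a function of $(\xi,x)$. For large $N_0$ it is thus a contraction of the disc $|\xi|\le\ell_k^3/4$. The solution $\xi_k(x)$ is smooth and satisfies
\[
\|\xi_k\|_{C^{L+1}(I_k')}\le C\ell_k^4,\qquad|\xi_k(x)|\le C|\omega_k(\gamma(x))| .
\]
Because of the factor $\pi_k$, the second bound shows that $\xi_k$ and its first $L$ derivatives vanish at $x_k^\pm$.

Choose $\rho>0$ so small that the intervals $J_k=[x_k^-+\rho,x_k^+-\rho]$ are nondegenerate and their interiors still cover $E\cap J$. Let $\chi_k$ be supported in the interior of $I_k'$ and equal to $1$ on $J_k$, with $|\chi_k^{(j)}|\le C_j\rho^{-j}$. On $I_k'\setminus J_k$, Taylor's formula gives $|\xi_k^{(j)}|\le C\ell_k^4\rho^{L+1-j}$ for $j\le L$. Therefore $\|\chi_k\xi_k\|_{C^L}\le C\ell_k^4$, however small $\rho$ is. The supports are disjoint, so
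\[
\tilde\varphi=\varphi+\sum_k\chi_k\xi_k\qquad\text{satisfies}\qquad\|\tilde\varphi-\varphi\|_{C^L}\le C2^{-4N_0}.
\]

For $x\in J_k$, equation \eqref{eq:fixed} says that $z\mapsto(Z-\omega_k)(\Pi(z,x))$ vanishes at $\tilde\varphi(x)$. Its differential there differs by $O(\ell_k^4)$ from that of $z\mapsto Z(\Pi(z,x))$ at $\varphi(x)$, so it is invertible for large $N_0$. Finally $g_k^{\nu+1}$ divides $\tilde f$. The intervals $J_k$ and the functions $g_k$ thus satisfy the conditions for order $\nu+1$ over $E\cap J$. Together with \eqref{eq:fclose} this proves Proposition \ref{prop:step}. \qed

\subsection{Passage to the limit}
The pair $f_2(p)=p_1^2$, $\varphi_2=0$ has order $2$, with $J=[0,1]$ and $Z=p_1$. Fix an integer $L_0\ge1$ and a small $\eps>0$. Apply Proposition \ref{prop:step} repeatedly, with $L=L_0+\nu$ and error $\eps2^{-\nu}$ in the step from order $\nu$ to order $\nu+1$.

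The pairs $(f_\nu,\varphi_\nu)$ converge with all derivatives. The limit satisfies $f\in A^\infty(\B)$, $|f-p_1^2|<\eps$ and $\|\varphi\|_{C^{L_0}}<\eps$. In particular $f\not\equiv0$. After the first step all changes of the curve take place in a fixed compact subset of $(0,1)$, so $\varphi\in C_c^\infty((0,1))$.

For $x\in E$, the derivatives of $f_\nu$ of order less than $\nu$ vanish at $\gamma_{\varphi_\nu}(x)$. Hence all derivatives of $f$ vanish at $\gamma_\varphi(x)$. By Taylor's formula $f$ is flat on $\gamma_\varphi(E)$.

\section{Uniqueness on thick sets}\label{sec:unique}

The implication (a)$\Rightarrow$(b) is trivial. To finish the proof of Theorem \ref{thm:main} we show (d)$\Rightarrow$(c)$\Rightarrow$(a). In this section $z=x+iy$ is a point of the plane and $\widehat S(\xi)=\ip S{e^{-i\xi x}}$.

\subsection{A distribution with one-sided decay}

\begin{proposition}\label{prop:S}
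Every thick set satisfies \textup{(c)}.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:thick} with $t_0$ large in terms of $M$. For $j\ge0$ write $t_j=t(I_j)$ and $\ell_j=2^{-t_j}$. Let $\kappa$ be the sum over $j\ge0$ of point masses $\ell_j^{3/2}$ at the two endpoints of $I_j$. Then $\kappa(\R)\le4\ell_0^{3/2}$. With $\Sigma'$ the distributional derivative and $P_y$ the Poisson kernel, put for $y>0$
\[
W(z)=\frac i\pi\Bigl\langle\Sigma'-\kappa,\frac1{z-\cdot}\Bigr\rangle,\qquad u=\re W=P_y*\Sigma'-P_y*\kappa .
\]
The function $W$ extends holomorphically to $\C\setminus I_0$ and vanishes at infinity, and $u=0$ on $\R\setminus I_0$. For every constant $\tau$,
\begin{equation}\label{eq:poisson}
P_y*\Sigma'(x)+\tau=\int P_y'(x-v)\bigl(\Sigma(v)-\Sigma(x)+\tau(v-x)\bigr)\,dv,
\end{equation}
and $|P_y'(v)|\le Cy(y+|v|)^{-3}$. Taking $\tau=0$ and using Lemma \ref{lem:thick}(iii), we get
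\begin{equation}\label{eq:growth}
u(z)\le CM\log(2+1/y)-P_y*\kappa(x).
\end{equation}

\emph{Estimates above the gaps.} By a \emph{hole} we mean one of the $I_j$, $j\ge1$, or one of the two closed half-lines adjacent to $I_0$. Put $(\tau,\ell)=(t_j,\ell_j)$ for $I_j$ and $(\tau,\ell)=(0,\ell_0)$ for the half-lines. For $x$ in a hole, let $d$ be its distance to the endpoints of that hole and let $r(x)=\min\{d,\ell^2\}$. Put $r=0$ elsewhere. The function $r$ is $1$-Lipschitz.

Suppose $0<y\le r(x)$. With the value of $\tau$ that belongs to the hole, the integrand in \eqref{eq:poisson} vanishes for $|v-x|<d$. Also $\tau\le C\log(2+1/d)$. Using the atom of $\kappa$ at the nearest endpoint we obtain
\[
u(z)\le-\tau+\frac yd\Bigl(CM\log(2+1/d)-\frac{\ell^{3/2}}{2\pi d}\Bigr).
\]
If $d\le\ell^{7/4}$, then $\ell^{3/2}/d\ge d^{-1/7}$, and for large $t_0$ the bracket is at most $-d^{-1/7}/10$. If $d>\ell^{7/4}$, then $y/d\le\ell^{1/4}$, and for large $t_0$ the last term is at most $1$. Fix such a $t_0\ge4$. Then
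\begin{equation}\label{eq:tent}
u(z)\le1-\tau\qquad\text{for }0<y\le r(x).
\end{equation}
Moreover, with $C$ now depending on $t_0$,
\begin{equation}\label{eq:layer}
e^{u(z)}\le Cy^{1/2}\qquad\text{for }r(x)/2\le y\le r(x).
\end{equation}
Indeed, if $d\le\ell^2$, then $d/2\le y\le d$ and $u\le-d^{-1/7}/20$. If $d>\ell^2$, then $y\ge\ell^2/2$, and \eqref{eq:layer} follows from \eqref{eq:tent}.

\emph{The distribution.} Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\theta\in C_c^\infty(\C)$ equal $1$ within distance $1$ of $I_0$. For $y>0$ set
\[
F(z)=\theta(z)\,\chi\bigl(r(x)/y\bigr)\,e^{(2A+2)W(z)} .
\]
This function is locally Lipschitz, and by \eqref{eq:growth} it grows at most like a power of $1/y$. The term of $\dbar F$ that contains $\dbar\theta$ vanishes for $y<\ell_0^2/2$. So \eqref{eq:layer} gives $|\dbar F|\le Cy^A$.

Let $F_1$ be the Cauchy transform of $\dbar F$, extended by zero to the lower half-plane. It is continuous on $\C$, holomorphic for $y<0$ and zero at infinity. The difference $F-F_1$ is holomorphic for $y>0$ and has polynomial growth. Hence $S=\lim_{y\downarrow0}F(\cdot+iy)$ exists as a compactly supported distribution. By Stokes' formula, for $\xi<0$,
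\[
|\widehat S(\xi)|=2\Bigl|\iint_{y>0}\dbar F(z)\,e^{-i\xi z}\,dx\,dy\Bigr|\le C\int_0^\infty y^Ae^{\xi y}\,dy=O(|\xi|^{-A-1}).
\]

\emph{The support.} Let $a\in\R\setminus E$. If $a$ is interior to a hole, then $F=0$ near $a$. Otherwise Lemma \ref{lem:thick}(i) shows that $a$ is the common endpoint of two holes. Near $a$ we then have $r(x)=|x-a|$, so $F$ is supported in the cone $y\ge|x-a|/2$. In this cone the atom of $\kappa$ at $a$ and \eqref{eq:growth} give $u\le C\log(2+1/y)-c/y$. In both cases $F(\cdot+iy)\to0$ uniformly near $a$. Thus $\supp S\subset E$.

\emph{$S$ is not zero.} Suppose that $S=0$. Then $F-F_1$ on $\{y>0\}$ and $-F_1$ on $\{y<0\}$ have the same boundary values. Together they form an entire function that vanishes at infinity. So $F=F_1$ above the real axis and $F_1=0$ below it, and $F(\cdot+iy)\to0$ uniformly.

It follows that near $I_0$ we have $u\to-\infty$ uniformly as $y\to0$ in the region $y>r(x)$. Combined with \eqref{eq:tent} and $t_j\ge t_0+1$, this shows that $u$ is bounded above and has upper limit at most $-t_0$ at each interior point of $I_0$. The Phragm\'en--Lindel\"of principle gives $u\le-t_0P_y*\mathbf 1_{I_0}$. Multiply by $\pi y$ and let $y\to\infty$ with $x=0$. We find
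\[
t_0\ell_0\le\kappa(\R)\le4\ell_0^{3/2},
\]
which is false for $t_0\ge4$.
\end{proof}

\subsection{Approximation of the constant function}
We use H\"ormander's theorem in the following form \cite{Ho}, \cite{De}. Let $D\subset\C^n$ be a pseudoconvex open set, let $\phi$ be smooth and strictly plurisubharmonic on $D$, and let $\mu$ be a smooth $\dbar$-closed $(0,1)$-form. Then $\dbar u=\mu$ has a solution with
\[
\int_D|u|^2e^{-\phi}\le\int_D|\mu|^2_{i\partial\dbar\phi}\,e^{-\phi},
\]
provided that the right side is finite.

\begin{lemma}\label{lem:mult}
Let $D$ be a bounded pseudoconvex open set. Let $f$ be holomorphic on $D$, with $|f|\le1$, and not identically zero on any component. For $\eps>0$ there are holomorphic functions $h_\eps$ on $D$ such that
\[
\int_D|h_\eps|^2|f|^{-2\eps}<\infty,\qquad\lim_{\eps\to0}\|h_\eps-1\|_{L^2(D)}=0 .
\]
\end{lemma}

\begin{proof}
On the pseudoconvex set $D'=D\setminus\{f=0\}$ put $v=|f|^{2\eps}$ and $\phi=\log v+v+|p|^2$. Since $\log v$ is pluriharmonic, $i\partial\dbar\phi\ge v^{-1}i\partial v\wedge\dbar v$. Hence $|\dbar v|^2_{i\partial\dbar\phi}\le v$.

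Let $\chi\colon\R\to[0,1]$ be smooth, with $\chi=0$ on $[0,1/4]$ and $\chi=1$ on $[1/2,1]$. The weight $e^{-\phi}$ is comparable to $1/v$, uniformly in $\eps$. So $\dbar u=\chi'(v)\dbar v$ has a solution on $D'$ with
\[
\int_{D'}|u|^2\le\int_{D'}\frac{|u|^2}v\le C\vol\{v\le1/2\}.
\]
The right side tends to zero with $\eps$. The function $h_\eps=\chi(v)-u$ is holomorphic and square integrable on $D'$, so it extends to $D$. It has both required properties.
\end{proof}

\subsection{The uniqueness argument}
The following local statement proves (c)$\Rightarrow$(a).

\begin{proposition}\label{prop:unique}
Let $S$ be supported in $E$, with $\widehat S(\xi)=O(|\xi|^{-n-2})$ as $\xi\to-\infty$, and let $x_0\in\supp S$. Let $\Omega\subset\C^n$ be a domain and $\gamma$ a transverse curve, defined near $x_0$, in a $C^1$ piece of $\partial\Omega$. Suppose that $f$ is holomorphic on $\Omega$ and flat on $\gamma(E\cap[x_0-r_0,x_0+r_0])$ for some $r_0>0$. Then $f\equiv0$.
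\end{proposition}

\begin{proof}
Assume that $f\not\equiv0$. We may reverse the parameter and replace $S$ by $\overline{S(-\,\cdot)}$, whose Fourier transform is $\overline{\widehat S}$. So we may assume that $i\gamma'(x_0)$ points into $\Omega$. After a translation of the parameter and a complex affine change of coordinates, $x_0=0$, $\gamma(0)=0$ and $\gamma'(0)=(0,\dots,0,1)$.

\emph{A pseudoconvex wedge.} Extend $\gamma$ to a smooth map $\Phi(z)$ such that $\dbar\Phi$ vanishes to infinite order on $\R$. The map $(q,z)\mapsto\Phi(z)+(q,0)$, where $q\in\C^{n-1}$, has the identity as its differential at $0$. We use $(q,x,y)$ as smooth coordinates near $0$. A $C^1$ defining function of $\Omega$ vanishes on $\{q=0,\ y=0\}$ and has negative $y$-derivative at $0$. Hence, near $0$, the domain contains $\{|q|<cy\}$ for some $c>0$.

The function $|q|^2+y^2$ is strictly plurisubharmonic near $0$. For large $K$, the functions $\re\ip qe-cy+K(|q|^2+y^2)$ with $|e|=1$ are therefore all plurisubharmonic in a fixed ball, and so is their supremum. For small $r$,
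\[
D=\{p:|p|<r,\ |q|+K(|q|^2+y^2)<cy\}
\]
is thus a pseudoconvex open subset of $\Omega$. We may assume that $|f|\le1$ on $D$. There are small $r_1,c_2>0$ such that $D$ contains the ball of radius $c_2y$ about $\Phi(z)$ whenever $|z|<r_1$ and $y>0$.

Let $h=h_\eps$ be given by Lemma \ref{lem:mult}, and put $\eta=\|h-1\|_{L^2(D)}$. By Cauchy's estimates on these balls, the derivatives of $h-1$ of order $k$ at $\Phi(z)$ are bounded by $C_k\eta y^{-n-k}$.

\emph{A uniform bound.} Let $\psi\in C_c^\infty((-r_1,r_1))$. Extend it to a function in $C_c^\infty(\{|z|<r_1\})$ such that $\dbar\psi$ vanishes to infinite order on $\R$. For $y>0$ let $H=\psi\cdot(h\circ\Phi-1)$. Every term of $\dbar H$ contains a factor $\dbar\psi$ or $\dbar\Phi$. Consequently
\[
|H|\le C\eta y^{-n},\qquad|\partial_x^k\dbar H|\le C_k\eta,
\]
with constants independent of $\eps$. The Fourier transform in $x$ therefore satisfies
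\[
|\widehat H(\xi,y)|\le C\eta y^{-n},\qquad\bigl|\partial_y\bigl(e^{\xi y}\widehat H(\xi,y)\bigr)\bigr|\le C_k\eta\,e^{\xi y}(1+|\xi|)^{-k}.
\]
For $\xi\le1$, integrate the second inequality from $y$ to $r_1$, where $\widehat H$ vanishes. This gives $|\widehat H(\xi,y)|\le C_k\eta(1+|\xi|)^{-k}$ for all $k$. For $\xi>1$, use the first inequality if $y\ge1/\xi$, and otherwise integrate the second from $y$ to $1/\xi$. This gives $|\widehat H(\xi,y)|\le C\eta\xi^n$. Since $\widehat S$ has polynomial growth and the assumed one-sided decay,
\begin{equation}\label{eq:pair}
|\ip S{H(\cdot+iy)}|\le\frac1{2\pi}\int|\widehat S(-\xi)|\,|\widehat H(\xi,y)|\,d\xi\le C\eta ,
\end{equation}
where $C$ is independent of $y$ and $\eps$.

\emph{The boundary limit.} Keep $\eps$ fixed. If $|z|<r_1$ and $\dist(x,E)\le y$, then $f=O(y^k)$ for every $k$ on the ball of radius $c_2y$ about $\Phi(z)$. Since $|h|^2|f|^{-2\eps}$ is integrable, the $L^2$ norm of $h$ on this ball is $O(y^k)$ for every $k$. The same then holds for each derivative of $h$ at $\Phi(z)$.

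Choose cutoff functions $\theta_y(x)$ that equal $1$ near $E$, are supported within distance $y$ of $E$, and satisfy $|\theta_y^{(j)}|\le C_jy^{-j}$. As $S$ has finite order and is supported in $E$,
\[
\ip S{(\psi\cdot h\circ\Phi)(\cdot+iy)}=\ip S{\theta_y\,(\psi\cdot h\circ\Phi)(\cdot+iy)}\to0\qquad(y\downarrow0).
\]
So \eqref{eq:pair} gives $|\ip S\psi|\le C\eta$. Letting $\eps\to0$ we get $\ip S\psi=0$. Since $\psi$ was arbitrary, this contradicts $0\in\supp S$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The case $n=2$ of Proposition \ref{prop:unique} also shows that it is enough to check (c) for $A=4$.

\section{Applications}\label{sec:app}

\subsection{Sets of positive length}
On a real analytic transverse curve, every closed set of positive length is a uniqueness set for flat functions in $A^\infty$. Theorem \ref{thm:entropy} says what has to be added for smooth curves.

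\begin{proof}[Proof of Theorem \ref{thm:entropy}]
\emph{Sufficiency.} Suppose that the lower limit is positive, and let $E$ be as in the theorem. There is $c\in(0,1)$ with $w(r)\ge(\log(1/r))^c$ for small $r$. Hence the function
\[
b(x)=\Bigl(\log_2\frac2{\dist(x,E)}\Bigr)^c\ \text{ for }x\notin E,\qquad b=0\ \text{ on }E,
\]
is integrable on $(0,1)$. Assume that $E$ is thin, and apply Lemma \ref{lem:thin} with $J=[0,1]$ and $M=1/c$. Put
\[
Y_t=Mt-\sigma_t\in[0,(M+1)t],\qquad V_t=t^{c-1}Y_t .
\]
The average of $Y_{t+1}$ over an interval of generation $t$ is $Y_t+M$, and
\[
(1+1/t)^{1-c}\,Y_t\le Y_t+(1-c)(M+1)\le Y_t+M .
\]
So $V_t$ is a dyadic submartingale. Stop it on the intervals of $\mathcal C\cup\mathcal G$. The stopped value is zero on $\mathcal C$. On $I\in\mathcal G$ it is at most $(M+1)t(I)^c\le(M+1)b$, because the parent of $I$ meets $E$. Thus every interval $I$ of generation $N_0$ that meets $E$ satisfies
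\[
MN_0^c\le\frac{M+1}{|I|}\int_Ib .
\]
This holds for all large $N_0$. It contradicts the Lebesgue differentiation theorem at almost every point of $E$. So $E$ is thick.

\emph{Necessity.} Suppose that the lower limit is zero. Fix an integer $M\ge1$ and choose an integer $a$ with $\vartheta=2^{-a}\le1/(4(M+1))$. Put $t_i=8a\,2^i$ for $i\ge0$. Call an interval of generation $t_i$ \emph{exceptional} if for each $j<i$ its binary digits in positions $t_j+1,\dots,t_j+a$ are not all zero. All intervals of generation $t_0$ are exceptional. The exceptional intervals of generation $t_n$ in $[0,1]$ have total length $(1-\vartheta)^n$.

Suppose that a compact set $E\subset(0,1)$ misses the exceptional intervals of generation $t_n$. We claim that $m(I)\le-t_i/2$ for every exceptional $I$ of generation $t_i$, $i\le n$. This is clear for $i=n$. Assume it for $i+1$, and let $I'\subset I$ have generation $t_i+a$. Unless $I'$ is the leftmost such interval, all its descendants of generation $t_{i+1}=2t_i$ are exceptional, and \eqref{eq:rec} gives $m(I')\le-t_i$. Applying the inequality in \eqref{eq:rec} $a$ times, we get
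\[
m(I)\le a+\vartheta M(t_i+a)-(1-\vartheta)t_i\le2a-\tfrac34t_i\le-\tfrac12t_i .
\]
This proves the claim. In particular $m<0$ on the whole generation $8a$.

Choose $c>0$ with $2^c(1-\vartheta)<1$. There are arbitrarily small $r$ with $w(r)\le(\log(1/r))^c$. For such an $r$ let $n$ be the largest index with $2^{-t_n}\ge r$. Then
\[
(1-\vartheta)^nw(2^{-t_n})\le(1-\vartheta)^n(16a\,2^n)^c .
\]
Given $0<\eps<1/3$, we can therefore choose $n$ with $3(1-\vartheta)^nw(2^{-t_n})<\eps2^{-M}$.

For every $M$, remove from $[\eps,1-\eps]$ the open concentric triples of the exceptional intervals of generation $t_n$ in $[0,1]$. The remaining compact set $E$ has length at least $1-3\eps$. Each of its bounded complementary intervals is a union of removed intervals. Since $w$ is nonincreasing, $\sum\ell_jw(\ell_j)\le\eps$.

Finally, $m$ is nondecreasing in $M$, and $a\to\infty$ as $M\to\infty$. So for each fixed $M$ we have $m<0$ on arbitrarily late generations. By the observation after Definition \ref{def:thick}, $E$ is thin.
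\end{proof}

\subsection{Sets of length zero}

\begin{corollary}
Let $E\subset(0,1)$ be compact and have zero Hausdorff measure for the gauge $r\log(1/r)$. Then some nonzero $f\in A^\infty(\B)$ is flat on $\gamma(E)$ for some transverse curve $\gamma$.
\end{corollary}

\begin{proof}
Fix $M$ and put $X(I)=m(I)+t(I)\in[0,(M+1)t(I)]$. This vanishes if $I$ misses $E$, and by \eqref{eq:rec} it is at most the average of $X(I^\pm)$. Fix $I$. Cover a neighbourhood of $E$ by finitely many dyadic intervals $I_k$ of later generations, with disjoint interiors. Then $|I|X(I)\le(M+1)\sum_kt(I_k)|I_k|$, and the sum can be made arbitrarily small. So $m(I)=-t(I)$, and $E$ is thin.
\end{proof}

The corollary applies to every compact set of dimension less than one. For instance it applies to the closure of $\{\frac12+1/\log k: k\ge10\}$. This set violates \eqref{eq:BC}, so the curve cannot be real analytic. On the other hand, some sets of length zero force uniqueness on every smooth transverse curve.

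\begin{example}
Call a dyadic interval in $[\frac14,\frac12]$ \emph{admissible} if its binary digits in the positions $4^i+1$, $i\ge1$, are zero as far as they are defined. Let $E$ be the set of points that lie in an admissible interval of every generation $t\ge2$. Then $E$ has length zero and is a universal uniqueness set.

To see this take $M=4$. We claim that $m_N(I)\ge4^{i+1}$ if $I$ is admissible, $4^i<t(I)\le4^{i+1}$ with $i\ge1$, and $t(I)\le N$. Note that $Mt(I)\ge4^{i+1}$, which settles the case $t(I)=N$. We continue by downward induction. If $t=t(I)<4^{i+1}$, both children are admissible and lie in the same range of generations. If $t=4^{i+1}$, one child has $m_N\ge4t$ and the other has $m_N\ge-t-1$, so their average is at least $t$. This proves the claim, and $E$ is thick.
\end{example}

\subsection{CR functions}
Let $\mathcal M\subset\C^n$ be a smooth real hypersurface that contains no germ of a complex hypersurface. Tr\'epreau's theorem \cite{Tr} states that near each point of $\mathcal M$, every continuous CR function extends holomorphically to one side of $\mathcal M$, continuously up to $\mathcal M$.

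\begin{corollary}
Let $\mathcal M$ be as above and connected. Let $\gamma\colon(0,1)\to\mathcal M$ be a transverse curve and let $E$ be thick. A smooth CR function on $\mathcal M$ that vanishes with all its derivatives on $\gamma(E)$ is identically zero. For every thin $E$ this fails for some transverse curve in $\mathcal M=\partial\B$.
\end{corollary}

\begin{proof}
Take $S$ from Proposition \ref{prop:S} with $A=n+2$, and let $x_0\in\supp S$. The one-sided extension near $\gamma(x_0)$ is smooth up to $\mathcal M$, by boundary regularity for harmonic functions. At the nearby points of $\gamma(E)$ its Taylor series is a holomorphic formal power series that vanishes on $\mathcal M$, and is therefore zero. So the extension is flat there, and it vanishes by Proposition \ref{prop:unique}.

The interior of the zero set of the CR function is thus nonempty. It is also closed, because the one-sided extension at a limit point vanishes on an open piece of the boundary. This proves the first assertion. The second is contained in Theorem \ref{thm:main}.
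\end{proof}

\end{document}
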